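\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf On strongly walk regular graphs\\ with irrational eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
A connected regular graph with four distinct eigenvalues $k>\theta_1>\theta_2>\theta_3$ is strongly $s$-walk regular (an $s$-SWRG) for all odd $s$ if $\theta_2=0$ and $\theta_3=-\theta_1$. Van Dam and Omidi (2013) asked whether any other four-eigenvalue graph is an $s$-SWRG for some $s>3$. Kiermaier, Kurz, Sol\'e, Stoll and Wassermann excluded this for $s=5$ and $s=7$ by an argument that covers integral eigenvalues.

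We show that such graphs exist. There are $5$-SWRGs with $\theta_2\neq0$, and they realize infinitely many ratios $(\theta_1:\theta_2:\theta_3)$. For every $s$ we prove that one of the $\theta_i$ has to be an integer. It follows that, for odd $s\ge5$, the set of eigenvalue ratios of $s$-SWRGs is infinite if and only if $s=5$.

\section{Introduction}

A graph is \emph{strongly $s$-walk regular}, or an \emph{$s$-SWRG}, if the number of walks of length $s$ between two vertices is determined by whether they are equal, adjacent, or neither. For $s=2$ this gives the strongly regular graphs. The notion is due to van Dam and Omidi \cite{DO}, who reduced its study to connected regular graphs with exactly four distinct eigenvalues $k>\theta_1>\theta_2>\theta_3$. We call these \emph{four-eigenvalue graphs}, and we call their spectrum \emph{symmetric} if $\theta_2=0$ and $\theta_3=-\theta_1$. Let $h_d$ denote the sum of all monomials of degree $d$ in three variables. In the form used in \cite{KKSSW}, their criterion reads as follows.

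\begin{lemma}[van Dam, Omidi {\cite[Section 4]{DO}}]\label{lem:DO}
A four-eigenvalue graph is an $s$-SWRG for $s\ge3$ if and only if
\begin{equation}\label{eq:crit}
 h_{s-2}(\theta_1,\theta_2,\theta_3)=0.
\end{equation}
If the spectrum is symmetric, this holds precisely for the odd $s$. Otherwise it holds for at most one $s$, which is odd.
\end{lemma}

Many $3$-SWRGs with non-symmetric spectrum are known. Whether there are any for $s>3$ was left as an open problem in \cite{DO}. It was noted there that $5$, $(-3\pm\sqrt{281})/2$ solve \eqref{eq:crit} for $s=5$, but no corresponding graph was known.

Kiermaier, Kurz, Sol\'e, Stoll and Wassermann \cite{KKSSW} determined the rational points of the curves $C_d\colon h_d=0$ for $d=3$ and $d=5$. They are the permutations of $(1:0:-1)$. The same is conjectured for all odd $d\ge3$ in \cite[Conjecture 4.4]{KKSSW}. In the language of trinomials, this conjecture and the case $d=3$ appear in work of Bremner and Ulas \cite{BU}. From their result on rational points, the authors of \cite{KKSSW} conclude in their Theorem 4.3 that for $s\in\{5,7\}$ a four-eigenvalue graph is an $s$-SWRG if and only if its spectrum is symmetric. The argument is valid for integral eigenvalues, and so for the coset graphs of codes that motivate \cite{KKSSW}. It does not address irrational eigenvalues.

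The natural statement to aim for is that, for all odd $s\geq5$, only symmetric spectra occur. We disprove it, and thereby solve the problem of van Dam and Omidi. For example, for infinitely many $Q$ we obtain a $5$-SWRG on $Q(32Q-19)/13$ vertices with
\[
 k=\frac{16\,Q(Q-1)}{13},\qquad \theta_2=-\frac Q2,\qquad \theta_{1},\theta_3=\frac{Q}{20}\bigl(3\pm\sqrt{281}\bigr).
\]
Theorem~\ref{thm:main} gives one such family for every prime $\ell\equiv3\pmod{10}$ with $\ell\ge13$. In particular, the restriction to integral eigenvalues is necessary in \cite[Theorem 4.3]{KKSSW}. Theorem~\ref{thm:ratios} covers all odd $s\ge5$ and needs no hypothesis on the eigenvalues: one $\theta_i$ is always an integer, and infinitely many ratios $(\theta_1:\theta_2:\theta_3)$ occur exactly for $s=5$. We do not settle the conjecture on the rational points of $C_d$.

The last step of our construction replaces the entries of sign matrices by rank-one blocks formed from rows of a Hadamard matrix. This idea goes back to the strongly regular graphs of Goethals and Seidel \cite{GS}, Wallis \cite{Wa} and Fon-Der-Flaass \cite{FDF}. Most of the work lies in producing sign matrices with prescribed eigenvalues and suitable orders.

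Section~\ref{sec:prelim} collects the quoted results and develops tools for turning a symmetric matrix into a sign matrix. The graphs are constructed in Section~\ref{sec:construction}. Arbitrary $s$ is treated in Section~\ref{sec:ratios}, which ends with the questions that remain open.

\section{Preliminaries}\label{sec:prelim}

We write $I$, $J$ and $\one$ for the identity matrix, the all-one matrix and the all-one vector.

\subsection{Weighing matrices and graph decompositions}

A \emph{weighing matrix} $W(n,w)$ of order $n$ and weight $w$ is an $n\times n$ matrix $W$ with entries $0,\pm1$ and $WW^\top=wI$. For $w=n$ it is a Hadamard matrix.

\begin{lemma}\label{lem:weighing}
Let $w$ be a positive integer.
\begin{enumerate}[(a)]
\item There is a $W(2^{w-1},w)$.
\item If $w$ is a square, there is a $W(n,w)$ for every sufficiently large $n$.
\item There is a Hadamard matrix of order $2^iw$ for every sufficiently large $i$.
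\end{enumerate}
\end{lemma}

Part (a) follows by iterating $W\mapsto\left(\begin{smallmatrix}W&I\\-I&W^\top\end{smallmatrix}\right)$. Part (b) is classical; a stronger form is proved in \cite{Gh}. Part (c) is due to Seberry Wallis \cite{Se}.

\begin{theorem}[Barber, K\"uhn, Lo, Osthus {\cite[Theorem 1.2]{BKLO}}]\label{thm:BKLO}
Let $R$ be a $D$-regular graph with $D\geq1$. There is an $\varepsilon>0$ with the following property. If $n$ is large, and a graph on $n$ vertices has minimum degree at least $(1-\varepsilon)n$, all degrees divisible by $D$, and a number of edges divisible by that of $R$, then its edge set can be partitioned into copies of $R$.
\end{theorem}

\subsection{Flat matrices and lifts}

Fix a prime $\ell\ge5$. Let $U$ be the group of positive rationals with numerator and denominator prime to $\ell$, and let $U^2$ be its subgroup of squares. The elements of $U$ are called \emph{units}. A statement holds for \emph{sufficiently divisible} $c$ if it holds for all integers $c\in U$ that are multiples of some fixed integer in $U$.

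Let $B=(b_{ij})$ be a real symmetric matrix. Its row indices are called \emph{vertices}, and $\{i,j\}$ is an \emph{edge} if $i\ne j$ and $b_{ij}\ne0$. The \emph{norm} of a vertex $i$ is $(B^2)_{ii}$. Suppose that each vertex is assigned a \emph{mass} $a_i\in U$. The \emph{index} of an edge is then
\[
 n_{ij}=\sqrt{a_ia_j}/|b_{ij}|.
\]
We call $B$ \emph{tame} if all indices are units, and \emph{flat} if all indices equal $1$. Tameness is preserved when all masses are multiplied by the same unit, or one mass by an element of $U^2$. If $B$ is flat and all masses equal $1/c$, then the off-diagonal entries of $cB$ are $0,\pm1$.

A \emph{lift} of $B$ of degree $m$ is a block matrix $(b_{ij}O_i^\top O_j)$ with orthogonal matrices $O_i$ of order $m$. It is orthogonally similar to $B\otimes I_m$, and the $m$ vertices over $i$ have the same diagonal entry and the same norm as $i$. Lifts of lifts and direct sums of lifts are again lifts.

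\begin{lemma}\label{lem:spread}
Let $B$ be tame with integral indices, and let $w_i\in U$ be integers. Then $B$ has a flat lift, of degree a power of $2$, in which the vertices over $i$ have mass $a_i/(w_i\prod_j n_{ij})$. If all $n_{ij}$ and $w_i$ are squares, there is also such a lift of odd degree.
\end{lemma}

\begin{proof}
Choose a weighing matrix of weight $n_{ij}$ for each edge and one of weight $w_i$ for each vertex, and scale them to be orthogonal. By Lemma~\ref{lem:weighing} their orders can be taken to be powers of $2$, or odd if the weights are squares. Let $O_i$ be a Kronecker product with one factor for each edge and each vertex. It has the chosen matrices in the factors belonging to $i$ and to the edges at $i$, and identity matrices elsewhere. Put $N_i=w_i\prod_jn_{ij}$. For an edge $\{i,j\}$, the only factor shared by $O_i$ and $O_j$ cancels in $O_i^\top O_j$. Hence the non-zero entries of $b_{ij}O_i^\top O_j$ are $\pm b_{ij}n_{ij}/\sqrt{N_iN_j}=\pm\sqrt{a_ia_j/(N_iN_j)}$.
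\end{proof}

We say that a vertex $v$ \emph{carries} $\lambda\in U$ if $b_{vi}b_{vj}/(\lambda b_{ij})$ is an integer for every triangle $\{v,i,j\}$.

\begin{lemma}\label{lem:carry}
Let $B$ be tame, let $v$ carry $\lambda$, and let $c$ be sufficiently divisible. Then $B$ has a flat lift with mass $\lambda$ over $v$ and mass $1/c$ elsewhere. It also has one with all masses $1/c$. Both degrees are powers of $2$.
\end{lemma}

\begin{proof}
Scale all masses so that $a_v=\lambda$. For each neighbor $i$ of $v$, replace $a_i$ by $a_i/n_{vi}^2=b_{vi}^2/\lambda$. Now the edges at $v$ have index $1$, and the edges between neighbors of $v$ have integral index. Multiplying the remaining masses by a suitable element of $U^2$ makes all indices integral. Apply Lemma~\ref{lem:spread} with $w_i=ca_i/\prod_jn_{ij}$ for $i\ne v$, and with $w_v=1$ or $w_v=c\lambda$.
\end{proof}

We will also need lifts of odd degree. Their construction uses a variant of mutually unbiased weighing matrices, cf.\ \cite{BKR}.

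\begin{lemma}\label{lem:odd}
Every tame matrix has a flat lift of odd degree in which the masses over $i$ lie in $a_iU^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: modulo $U^2$, every unit is a product of numbers $u=x^2-1$ with integers $x\geq2$ such that $x,u\in U$.}
We treat the primes $p\ne\ell$ by induction. For $p=2$ take $x=3$. For odd $p$ choose a sign such that $\ell\nmid(2p\pm1)(p\pm1)$. This is possible since $\{-\frac12,-1\}$ and $\{\frac12,1\}$ are disjoint modulo $\ell$. Then $x=2p\pm1$ gives $u=4p(p\pm1)$, and the prime factors of $p\pm1$ are smaller than $p$.

\emph{Step 2: for each such $u$ there are orthogonal matrices $O_1,O_2,O_3$ of the same odd order, and units $p_r(\xi)$ attached to the columns $\xi$ of $O_r$, with}
\begin{equation}\label{eq:triple}
 |(O_r^\top O_t)_{\xi\eta}|\in\{0\}\cup u\,p_r(\xi)\,p_t(\eta)\,U^2\qquad(r\ne t).
\end{equation}
Take a weighing matrix $W'$ of weight $u$. Let $T_1,T_2,T_3$ be $W'\otimes I\otimes I$, $I\otimes W'\otimes I$ and $I\otimes I\otimes W'$, each divided by $\sqrt u$. For $r\neq t$ the entries of $T_r^\top T_t$ are $0,\pm1/u$. After permuting and negating columns of $T_2$, we may assume that $(T_1^\top T_2)_{11}=-1/u$.

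Let $W$ be a $W(n,x^2)$ with $n$ odd, and put $\widetilde T_r=(1)\oplus T_r\oplus\dots\oplus T_r$ with $n-1$ copies of $T_r$. This matrix has odd order. Call the first position of each of its $n$ summands \emph{special}. Let $\Omega$ act as $W/x$ on the special positions and as the identity on the others. Set
\[
 O_1=\widetilde T_1\Omega,\qquad O_2=\widetilde T_2\Omega,\qquad O_3=\widetilde T_3 .
\]
If $z^\top$ is the first row of $W$, then the part of $O_1^\top O_2$ on the special positions is
\[
 x^{-2}\,W^\top\diag(1,-1/u,\dots,-1/u)\,W=(zz^\top-I)/u,
\]
with entries $0,\pm1/u$. The other non-zero entries of $O_1^\top O_2$ are $\pm1/(ux)$ if the row or the column is special, and $\pm1/u$ otherwise. In $O_1^\top O_3$ and $O_2^\top O_3$, the non-zero entries of the first column are $\pm1/x$ and lie in special rows. In the remaining columns they are $\pm1/(ux)$ in special rows and $\pm1/u$ in the other rows. So \eqref{eq:triple} holds with $p_1=p_2=x$ on the special positions, $p_3=u$ on the very first position, and all other values equal to $1$.

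\emph{Step 3.} Given an edge $\{i,j\}$ and a number $u$ as above, form the lift with $O_1$ at $i$, $O_2$ at $j$, and $O_3$ at all other vertices. Multiply the mass of each new vertex by the square of its unit $p_r(\xi)$, and over $i$ and $j$ additionally by $u^2$. By \eqref{eq:triple}, modulo $U^2$ the indices over $\{i,j\}$ are multiplied by $u$, and all other indices are unchanged. These effects multiply when we take Kronecker products of such lifts. By Step 1 we thus obtain a lift of odd degree with all indices in $U^2$ and with masses over $i$ in $a_iU^2$. Multiply all masses by an element of $U^2$ that makes the indices integral, and apply Lemma~\ref{lem:spread} with $w_i=1$.
\end{proof}

The last tool lowers masses without changing the order of the matrix.

\begin{lemma}\label{lem:pool}
Let $B$ be flat, with connected components of order at most $b$. Let $S_1,\dots,S_r$ be disjoint sets of vertices with diagonal entry $0$, where the vertices in $S_t$ have a common mass $m_t$. Assume that $|S_t|$ is a sum of orders of weighing matrices of weight $w_t\in U$, each order being at most $b$. If all $|S_t|$ are large in terms of $b$, then an orthogonal conjugation acting only on $S_1\cup\dots\cup S_r$ turns $B$ into a flat matrix with the same diagonal and with mass $m_t/w_t$ on $S_t$.
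\end{lemma}

\begin{proof}
Partition each $S_t$ into \emph{pools} whose sizes are the given orders. Form a bipartite multigraph on the pools and the components of $B$, in which each element of $\bigcup S_t$ is an edge joining its pool to its component. Its degrees are at most $b$. We remove short cycles by the usual switching argument.

Choose the partition with the fewest $2$-cycles and, subject to this, the fewest $4$-cycles. Suppose that an edge $PC$ from $S_t$ lies on a shortest cycle, of length at most $4$. As $S_t$ is large, it contains an edge $P'C'$ at distance more than $4$ from $PC$. Exchanging the two vertices between their pools replaces these edges by $P'C$ and $PC'$. No new $2$-cycle arises. A new $4$-cycle would have to use both new edges, and hence also edges $PC$ and $P'C'$. This is impossible if there were no $2$-cycles. In either case we contradict the choice of the partition.

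So the vertices of a pool lie in distinct components, and two pools meet at most one common component. Consequently $B$ vanishes on each pool, two pools are joined by at most one edge, and any other vertex has at most one neighbor in each pool. Conjugate by $W/\sqrt{w_t}$ on each pool in $S_t$, where $W$ is the corresponding weighing matrix. Every new entry is then a single product, of the required absolute value.
\end{proof}

\section{Strongly 5-walk regular graphs with $\theta_2\ne0$}\label{sec:construction}

Let $\ell=5\sigma-2$ be a prime with $\sigma\ge3$. Then $\sigma$ is odd. Put
\[
 \alpha=2\sigma-1,\qquad \mu=3\sigma-1,\qquad \kappa=(\sigma-1)(\alpha^2+\sigma^2),\qquad \rho=\frac{5\sigma^2-5\sigma+2}{\ell}.
\]
We have $\mu=\alpha+\sigma$, $\ell=\alpha+\mu$, $\gcd(\alpha,\mu)=1$ and $\mu\sigma+2\kappa=\alpha\ell\rho$. All positive integers below $\ell$ are units, and so is $\kappa=(\sigma-1)(\ell^2+1)/5$. Let
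\[
 f(T)=(T-\alpha)(T^2+\sigma T-\kappa).
\]
The elementary symmetric functions of its roots are $e_1=\sigma-1$, $e_2=-\alpha\sigma-\kappa$ and $e_3=-\alpha\kappa$. Hence the roots satisfy
\begin{equation}\label{eq:h3}
 h_3=e_1^3-2e_1e_2+e_3=(\sigma-1)(\alpha^2+\sigma^2)-\kappa=0 .
\end{equation}
Since $\alpha^2+\sigma\alpha=\alpha\mu<\kappa$, the roots are distinct and $\alpha$ is the middle one. We call a real symmetric matrix $B$ \emph{good} if $f(B)=0$.

\subsection{Good matrices from frames}

By a \emph{frame} we mean a real matrix $F$ with $FF^\top=\mu I$ whose columns have squared length $\alpha$. With $\beta=\sqrt{\kappa/\mu}$ put
\[
 B(F)=\begin{pmatrix}\alpha I-F^\top F&\beta F^\top\\ \beta F&0\end{pmatrix}.
\]
The vertices of $B(F)$ are the columns and the rows of $F$.

\begin{lemma}\label{lem:BF}
The matrix $B(F)$ is good, has zero diagonal, and has all three roots of $f$ as eigenvalues. Its order is a multiple of $\ell$. The columns have norm $\nu=\alpha\sigma+\alpha\kappa/\mu$, the rows have norm $\kappa$, and the average norm is
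\begin{equation}\label{eq:mean}
 (\mu\nu+\alpha\kappa)/\ell=\alpha^2\rho .
\end{equation}
\end{lemma}

\begin{proof}
Summing the squares of the entries shows that $F$ has $t\alpha$ rows and $t\mu$ columns for some integer $t$. On $\ker F\neq0$ the matrix $B(F)$ acts as $\alpha I$. For each standard basis vector $e$, it acts on the span of $(F^\top e/\sqrt\mu,0)$ and $(0,e)$ as $\left(\begin{smallmatrix}-\sigma&\sqrt\kappa\\ \sqrt\kappa&0\end{smallmatrix}\right)$. The norms follow from $(F^\top F)^2=\mu F^\top F$.
\end{proof}

We assemble sparse frames from small blocks, in the spirit of the spectral tetris construction \cite{CFMWZ}.

\begin{lemma}\label{lem:frames}
There are frames $F$ and $F'$ with the following properties.
\begin{enumerate}[(a)]
\item $B(F)$ is tame of order $\ell$, and some column carries $\alpha$, and hence also $1$.
\item $B(F')$ is tame, and some row carries $1$.
\end{enumerate}
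\end{lemma}

\begin{proof}
Let $\Sigma(d;u,v)$ be the square matrix of order $d+1$ with first row $\sqrt{u/(d+1)}\,\one^\top$ and further rows
\[
 \sqrt{\tfrac{v}{j(j+1)}}\,(\underbrace{1,\dots,1}_{j},-j,0,\dots,0),\qquad 1\le j\le d.
\]
Its rows are orthogonal, of squared lengths $u,v,\dots,v$. Its columns have squared length $(u+dv)/(d+1)$ and mutual inner product $(u-v)/(d+1)$. We use the following blocks, in all of which the columns have squared length $\alpha$.
\[
\begin{array}{c|cccc}
 &\Sigma_1&\Sigma_2&\Sigma_3&\Sigma_4\\ \hline
 d&1&\sigma-1&\sigma-2&\sigma\\
 u&\sigma-1&\sigma&\sigma+1&\mu\\
 v&\mu&2\sigma&2\sigma&2\sigma-2\\
 \text{inner product}&-\sigma&-1&-1&1
\end{array}
\]
To \emph{attach} a block to a row of a matrix, we form the direct sum and merge that row with the first row of the block. The rows remain orthogonal.

For $F$, start with the matrix $(\sqrt\alpha)$, attach $\Sigma_2$, and attach a copy of $\Sigma_1$ to each row of squared length $2\sigma$. For an auxiliary matrix $E$, start with $\Sigma_4$, attach a copy of $\Sigma_3$ to each row of squared length $2\sigma-2$, and then a copy of $\Sigma_1$ to each row of squared length $2\sigma$. All rows now have squared length $\mu$, so $F$ and $E$ are frames. The frame $F$ has $\alpha$ rows and $\mu$ columns.

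For both frames there are units $g_p$ and $g_i$, attached to the rows and the columns, such that a non-zero entry in position $(p,i)$ lies in $\pm\sqrt{g_pg_i}\,U$, and $g_i$ is constant on each block. This is clear for one block. It persists under attaching, since we may multiply the $g_i$ of the new block by any unit and divide its $g_p$ by the same unit. Two columns from different blocks share at most one row, so their inner product is zero or a single product. It follows that $B(F)$ and $B(E)$ are tame, with masses $g_i$ and $\beta^2g_p$.

The neighbors of the first column $v$ of $F$ are the columns of $\Sigma_2$, with $|b_{vi}|=\sqrt\alpha$, and the first row, with $b_{vi}=\beta\sqrt\alpha$. The edges among these neighbors have absolute value $1$ or $\beta$, respectively. Thus $|b_{vi}b_{vj}/b_{ij}|=\alpha$ for every triangle at $v$, which proves (a).

In $E\oplus F$, let $r$ be the first row of $\Sigma_4$, and let $r'$ be the second row of a copy of $\Sigma_1$ in $F$. Define $t,t'>0$ by
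\[
 t^2=(\sigma^2-1)/\kappa,\qquad t'^2=5\sigma(\sigma-1)^2/\kappa .
\]
These are units with sum $1$. Obtain $F'$ by replacing $r,r'$ with $z=tr+t'r'$ and $z'=t'r-tr'$. Inner products of columns do not change. Rescale the units of $E$ so that $t^2g_r=t'^2g_{r'}$, and put $g_z=t'^2g_{r'}$ and $g_{z'}=t^2g_{r'}$. This shows that $B(F')$ is tame.

The neighbors of $z$ form two cliques with no edges between them. On the columns of $\Sigma_4$ we have $b_{zi}^2=\sigma-1$ and $|b_{ij}|=1$. On the two columns of $\Sigma_1$ we have $b_{zi}^2=5\sigma(\sigma-1)^2/2$ and $|b_{ij}|=\sigma$. So $z$ carries $1$.
\end{proof}

\subsection{Good sign matrices}

Let $u_0\in U$ be a sufficiently divisible multiple of $\alpha$. The requirements on $u_0$ arise in the next two proofs and depend only on $\sigma$. Put
\[
 q=(2^iu_0)^{\ell-1},\qquad c=q/\alpha,
\]
where $i$ is so large that Hadamard matrices of orders $c/4$, $c/2$ and $q/2$ exist. Then $q$ is a square, $q\equiv1\pmod\ell$, and $c\in\alpha U^2$.

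A \emph{piece} is a symmetric matrix $G$ with entries $0,\pm1$ such that $G/c$ is good. The norm of a vertex of a piece is the number of non-zero entries in its row.

\begin{lemma}\label{lem:plain}
Every sufficiently large multiple of $\ell$ is the order of a piece with zero diagonal and average norm $q^2\rho$.
\end{lemma}

\begin{proof}
We construct two pieces with zero diagonal, each orthogonally similar to a direct sum of copies of $cB(F)$. One has order $2^j\ell$ and the other has odd order. Their direct sums then have all large multiples of $\ell$ as orders, and the average norm follows from \eqref{eq:mean}. The first piece is provided by Lemma~\ref{lem:carry}.

For the second, let $a_1,\dots,a_\ell$ be masses for which $B(F)$ is tame. Let $\mathcal W$ be the finite set of squarefree integers representing the subgroup of $U/U^2$ generated by them. Fix a power $K$ of $2$ with $K\ge2^w$ for all $w\in\mathcal W$. For each tuple $(i_2,\dots,i_K)\in\{1,\dots,\ell\}^{K-1}$, take a copy of $B(F)$ with all masses multiplied by $\alpha a_{i_2}\cdots a_{i_K}$, and apply Lemma~\ref{lem:odd}. By repeating lifts, we may assume that all of them have the same odd degree $m$.

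Their direct sum is flat and has odd order $m\ell^K$. To each tuple $(i_1,\dots,i_K)$ belong $m$ vertices with masses in $\alpha a_{i_1}\cdots a_{i_K}U^2$. If a tuple has fewer than $K$ distinct cyclic shifts, then it is fixed by the shift by $K/2$, and $a_{i_1}\cdots a_{i_K}\in U^2$. Hence for each $w\in\mathcal W\setminus\{1\}$, the number of vertices with mass in $\alpha wU^2$ is divisible by $K$.

Since $c\in\alpha U^2$ is sufficiently divisible, $ca/w$ is the square of an integer for every occurring mass $a\in\alpha wU^2$. By Lemma~\ref{lem:spread}, a further lift of odd degree changes these masses to $w/c$. Take a large odd number of copies of the result. Apply Lemma~\ref{lem:pool} with the matrices $W(2^{w-1},w)$, for all $w\ne1$ that occur. Now all masses are $1/c$, and the order is still odd.
\end{proof}

\begin{lemma}\label{lem:seed}
There are an odd multiple $M$ of $\ell$, a piece $Z$ of order $M$ with zero diagonal, and a piece $G_0$ of order $q+M$, with the following properties.
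\begin{enumerate}[(a)]
\item The diagonal of $G_0$ is the characteristic vector $\one_L$ of a set $L$ of $q$ vertices, and $G_0\one_L=q\one_L$.
\item Every vertex in $L$ has norm $q(1+\rho(q-1))$.
\item The norms of the other vertices of $G_0$ add up to $D=q^2\rho M$, and so do the norms of the vertices of $Z$.
\item All roots of $f$ are eigenvalues of $G_0/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:carry} and~\ref{lem:frames} give three flat good matrices with zero diagonal, whose masses are $1/c$ except on some distinguished vertices. The distinguished vertices have mass $\alpha$ and norm $\nu$ in the first matrix, mass $1$ and norm $\nu$ in the second, and mass $1$ and norm $\kappa$ in the third. Form the direct sum of the $1\times1$ matrix $(\alpha)$ and $N_0$ copies of each of the three, where $N_0$ is a large multiple of $c$.

Let $H_1$ and $H_2$ be Hadamard matrices of orders $q/2$ and $c/2$, where the first column of $H_1$ is $\one$. The matrix
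\[
 O=\frac1{\sqrt q}\begin{pmatrix}H_1&\sqrt\alpha\,I_\alpha\otimes H_2\\ H_1&-\sqrt\alpha\,I_\alpha\otimes H_2\end{pmatrix}
\]
is orthogonal of order $q$. We assign to its columns a set $L$ of $q$ vertices from different summands. The first column receives the vertex of $(\alpha)$, and the next $q/2-1$ columns receive vertices of mass $\alpha$. The remaining columns form $\alpha$ groups of size $c/2$. Each group receives vertices of mass $1$, of which $(q-1)/\ell$ have norm $\kappa$ and the others norm $\nu$. This is possible because $\ell>2\alpha$.

Replace the direct sum $B$ by $OBO^\top$, with $O$ acting on $L$. The block on $L$ becomes $\alpha J/q=J/c$, and $\one_L$ becomes an eigenvector for $\alpha$. A column of $O$ that is assigned to a vertex of mass $a$ has non-zero entries $\pm1/\sqrt{ca}$. So the new matrix is flat, with mass $1/c$ on $L$. The restriction of $B^2$ to $L$ was diagonal. Therefore, by \eqref{eq:mean}, every vertex of $L$ now has norm
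\[
 \frac1q\Bigl(\alpha^2+(q-1)\nu+\alpha\,\frac{q-1}{\ell}\,(\kappa-\nu)\Bigr)=\frac{\alpha^2}{q}\bigl(1+\rho(q-1)\bigr).
\]

The orders of the components are bounded independently of $N_0$, so we can apply Lemma~\ref{lem:pool} to the remaining distinguished vertices. For those of mass $\alpha$ we use the weight $q$. It is a square, so Lemma~\ref{lem:weighing}(b) provides two consecutive orders. The number of vertices of mass $1$ is a multiple of $c/4$. For them we use Kronecker products of a Hadamard matrix of order $c/4$ with matrices of weight $4$ of two consecutive orders; these products have weight $c$. All masses become $1/c$. Multiplication by $c$ gives a piece satisfying (a), (b) and (d).

Its order is congruent to $1$, and hence to $q$, modulo $\ell$. By Lemma~\ref{lem:plain} we can add a direct summand to obtain a piece $G_0$ of order $q+M$, where $M$ is an odd multiple of $\ell$ so large that the same lemma provides $Z$. Finally, \eqref{eq:mean} gives $\tr G_0^2=q^2(1+\rho(q+M-1))$. Subtracting the norms on $L$ yields (c).
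\end{proof}

\subsection{Assembling the graphs}

To \emph{place} a piece on a set $X$ is to identify its vertices with distinct points of $X$. The placed piece $G$ \emph{covers} the pairs $\{x,x'\}$ with $G_{xx'}\ne0$. Here $x=x'$ is allowed.

\begin{lemma}\label{lem:cover}
Let $y\equiv1\pmod M$ be large, and put $N=1+\rho(qy-1)$. Copies of $G_0$ and $Z$ can be placed on a set $X$ of size $qN$ in such a way that every pair $\{x,x'\}$, including those with $x=x'$, is covered exactly once, and every point lies in exactly $y$ placed pieces.
\end{lemma}

\begin{proof}
Since $qy\equiv1\pmod\ell$, the number $N$ is an integer. Let $X=\{1,\dots,q\}\times\Z/N\Z$, and consider the disjoint union of $G_0$ and $q-1$ copies of $Z$. We give each of its vertices a \emph{level}. The vertices of $L$ get the levels $1,\dots,q$. The other vertices of $G_0$ get level $1$, and the vertices of the $i$-th copy of $Z$ get level $i+1$. Label all vertices $v$ by distinct powers $d(v)$ of $2$. For large $N$, the differences $d(v)-d(v')$ with $v\ne v'$ are distinct and non-zero modulo $N$. Hence the $N$ placements
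\[
 v\longmapsto(\text{level of }v,\ d(v)+z),\qquad z\in\Z/N\Z,
\]
cover no pair twice. Each point is the image of each vertex of its level exactly once. By Lemma~\ref{lem:seed}, it thus lies in $1+M$ pieces and in $q(1+\rho(q-1))+D$ covered pairs, one of which is $\{x,x\}$. The uncovered pairs form a regular graph $\Lambda$ of degree
\[
 q^2\rho(y-1)-D=Dr,\qquad\text{where } r=(y-1)/M-1.
\]
The degree of its complement does not depend on $y$.

As in \cite{BKLO}, we combine copies of $Z$ into a regular graph. For large $t$, the $t$ placements $v\mapsto d(v)+z$ of $Z$ on $\Z/t\Z$ are edge-disjoint. They form a $D$-regular graph $R_t$ with $tD/2$ edges, in which each vertex lies in $M$ copies of $Z$. Fix such a $t$, independently of $y$. The graph $\Lambda$ has $qNrD/2$ edges. By removing fewer than $t$ vertex-disjoint copies of $R_{t+1}$, we make this number divisible by $tD/2$. By Theorem~\ref{thm:BKLO}, the rest decomposes into copies of $R_t$. Every point lies in exactly $r$ copies of $R_t$ or $R_{t+1}$, and so in $1+M+Mr=y$ pieces altogether.
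\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell=5\sigma-2\ge13$ be a prime, and let $\alpha,\kappa,\rho$ be as above. For infinitely many integers $Q$ there is a four-eigenvalue graph on $n=Q(1+\rho(Q-1))$ vertices with
\[
 k=\frac{\rho\,Q(Q-1)}2,\qquad \theta_2=-\frac Q2,\qquad \theta_1,\theta_3=\frac{Q}{4\alpha}\Bigl(\sigma\pm\sqrt{\sigma^2+4\kappa}\Bigr).
\]
This graph is an $s$-SWRG for $s=5$ and for no other $s\geq2$.
\end{theorem}

\begin{proof}
Since $M$ is odd, there are arbitrarily large $y=2^j$ with $y\equiv1\pmod M$. Put $Q=qy$ and $V=\F_2^j$, and place pieces on $X$ as in Lemma~\ref{lem:cover}. For each $x\in X$, assign the $y$ characters of $V$ bijectively to the $y$ pieces $G$ containing $x$, and denote them by $\chi_{G,x}$. We require that the piece covering $\{x,x\}$ receives the trivial character. Define a matrix $H$ on $X\times V$ by
\[
 H_{(x,v),(x',v')}=G_{xx'}\,\chi_{G,x}(v)\,\chi_{G,x'}(v'),\qquad\text{where $G$ covers $\{x,x'\}$.}
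\]
It is symmetric of order $n$, with entries $\pm1$ and all diagonal entries equal to $1$.

In the orthonormal basis $e_x\otimes\chi_{G,x}/\sqrt y$, the matrix $H$ is the direct sum of the matrices $yG$ over all placed pieces. So its eigenvalues are the roots of $f$ multiplied by $cy=Q/\alpha$. By Lemma~\ref{lem:seed}(d), each of them occurs more than once. In this basis, $\one$ is $\sqrt y$ times the sum of the vectors $\one_L$ over the copies of $G_0$. Therefore $H\one=Q\one$.

Hence $A=(J-H)/2$ is the adjacency matrix of a regular graph of degree $k=(n-Q)/2$. On $\one^\perp$ its eigenvalues are the three roots of $f$ multiplied by $-Q/(2\alpha)$. For large $Q$ these are smaller than $k$, so the graph is connected. The last assertion follows from \eqref{eq:h3} and Lemma~\ref{lem:DO}; the value $s=2$ is excluded because a strongly regular graph has at most three eigenvalues.
\end{proof}

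For $\ell=13$ we obtain the family stated in the introduction, whose eigenvalues are proportional to the triple of van Dam and Omidi. The graphs are very large, and we have made no attempt to optimize their order.

\section{Eigenvalue ratios for arbitrary $s$}\label{sec:ratios}

For a four-eigenvalue graph, the polynomial $g(T)=\prod_i(T-\theta_i)$ has integer coefficients. It may split, have one integral root, or be irreducible; see van Dam \cite{vD}. We show that the last case never leads to an SWRG.

\begin{lemma}\label{lem:cubic}
If a four-eigenvalue graph is an $s$-SWRG for some $s\ge3$, then at least one of $\theta_1,\theta_2,\theta_3$ is an integer.
\end{lemma}

\begin{proof}
Suppose that $g$ is irreducible. Then the $\theta_i$ have a common multiplicity $m$, and the graph has $n=3m+1$ vertices. Let $A$ be its adjacency matrix. From $\tr A=0$ and $0<k<n-1$ we get $k=\epsilon m$ with $\epsilon\in\{1,2\}$.

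Put $\eta_i=\theta_i-k$. The traces of $A-kI$ and of its square give $\sum\eta_i=-\epsilon n$ and $\sum\eta_i^2=\epsilon n(k+1)$. Hence $\sum_{i<j}\eta_i\eta_j$ equals $nm$ or $n(4m+1)$. Moreover, $g(A)=g(k)J/n$ shows that $n$ divides $g(k)=-\eta_1\eta_2\eta_3$. So $n$ divides all three elementary symmetric functions of $\eta=(\eta_1,\eta_2,\eta_3)$, and the integer $h_r(\eta)$ is divisible by $n^{\lceil r/3\rceil}$.

The value $h_{s-2}(\theta_1,\theta_2,\theta_3)$ is the second divided difference of $T^s$ at the $\theta_i$. Expanding $T^s$ around $k$, we see that it equals $\sum_r\binom s{r+2}k^{s-2-r}h_r(\eta)$. After division by $\binom s2k^{s-2}$, Equation~\eqref{eq:crit} becomes
\begin{equation}\label{eq:padic}
 1+\sum_{r=1}^{s-2}\binom{s-2}{r}\frac{h_r(\eta)}{k^r\binom{r+2}2}=0 .
\end{equation}
Let $p$ be a prime dividing $n$, and write $t=\lceil r/3\rceil$. The $r$-th term has $p$-adic valuation at least
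\[
 t\,v_p(n)-3t\,v_p(k)-v_p\tbinom{r+2}2 .
\]
For odd $p$ we have $v_p(k)=0$ and $v_p\binom{r+2}2\le\log_p(3t+2)$, so this valuation is positive if $p^{v_p(n)}\ge7$. For $p=2$ we have $v_2(k)\le1$ and $v_2\binom{r+2}2\le\log_2(3t+2)-1<2t$, so it is positive if $32\mid n$. Either case contradicts \eqref{eq:padic}. As $n\equiv1\pmod3$, it follows that $n\mid80$ and $m\in\{1,3,5,13\}$.

For these values, no four-eigenvalue graph has an irreducible $g$. To see this, we pass to the complement if necessary and assume $k=m$. Then $\sum\theta_i^2=2m+1$ and $g=T^3+T^2-mT-e$, where $e\equiv m^3\pmod n$ because $n\mid g(m)$. The inequality of the arithmetic and geometric means gives $|e|\le((2m+1)/3)^{3/2}$. This forces $e=1$ for $m=1$, and $e=-3$ otherwise. For $m=1,5,13$ the polynomial $g$ then has the root $1,1,3$, respectively. For $m=3$ it has only one real root.
\end{proof}

Let $\mathcal R_s$ be the set of ratios $(\theta_1:\theta_2:\theta_3)$ of the four-eigenvalue graphs that are $s$-SWRGs. Together with Theorem~\ref{thm:main}, the lemma leads to the following dichotomy.

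\begin{theorem}\label{thm:ratios}
Let $s\ge5$ be odd. Every four-eigenvalue $s$-SWRG has an integral eigenvalue other than $k$. The set $\mathcal R_s$ is infinite for $s=5$ and finite for all $s\ge7$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:cubic}. By Dirichlet's theorem there are infinitely many primes $\ell=5\sigma-2$. The graphs of Theorem~\ref{thm:main} satisfy $(\theta_1+\theta_3)/\theta_2=-\sigma/(2\sigma-1)$, so $\mathcal R_5$ is infinite.

Now let $d=s-2\ge5$. The plane curve $C_d$ is smooth of degree $d$, see \cite[Section~4]{KKSSW}. Let $\iota$ exchange the first two coordinates. Its fixed points in the plane are a line and one further point, so at most $d+1$ of them lie on $C_d$. By the Riemann--Hurwitz formula, $C_d/\iota$ has genus at least $(d-1)(d-3)/4\ge2$. It therefore has finitely many rational points, by Faltings' theorem \cite{Fa}. List the three eigenvalues of an $s$-SWRG with an integral one last. The first two are the roots of a quadratic with integer coefficients, so the triple maps to a rational point of $C_d/\iota$. Each such point comes from finitely many ratios.
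\end{proof}

For $s=5$, the characterization in \cite[Theorem 4.3]{KKSSW} thus takes the following form when no integrality is assumed.

\begin{corollary}
A four-eigenvalue graph is a $5$-SWRG if and only if one of the following holds.
\begin{enumerate}[(i)]
\item The spectrum is symmetric.
\item One of the $\theta_i$ is a non-zero integer $\theta$, and the other two are conjugate quadratic irrationals whose sum $S$ and product $P$ satisfy $P(\theta+2S)=(\theta+S)(\theta^2+S^2)$.
\end{enumerate}
Case (ii) occurs with infinitely many eigenvalue ratios.
\end{corollary}

\begin{proof}
The equation in (ii) is $h_3=0$. If $\theta=0$, it reads $S(S^2-2P)=0$, which for real eigenvalues forces a symmetric spectrum. If all $\theta_i$ are integers, the spectrum is symmetric by \cite[Lemma 4.1]{KKSSW}. The claims now follow from Lemma~\ref{lem:DO} and Theorem~\ref{thm:ratios}.
\end{proof}

\begin{remark}
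We do not know whether $\mathcal R_s=\{(1:0:-1)\}$ for any odd $s\ge7$. For $s=7$, the integral case is settled in \cite{KKSSW} and the cubic case by Lemma~\ref{lem:cubic}. The quadratic case leads to the curve $C_5/\iota$ of genus $2$. Bremner and Ulas \cite{BU} give a conjecturally complete list of its rational points, and the only real triple arising from that list is the symmetric one. For $s\ge9$ the integral case is open as well.
\end{remark}

\begin{remark}
For $s=3$ there is a related prediction on codes. By \cite[Conjecture 3.4]{KKSSW}, a projective three-weight code of length $n$ over $\F_q$ whose weights add up to $3n(q-1)/q$ should have middle weight $n(q-1)/q$. This fails for $q=3$. The union of two lines in $\PG(2,3)$ meets every line in $4$, $2$ or $1$ points. It therefore gives a projective $[7,3]_3$ code with weights $3$, $5$ and $6$. Their sum is $14=2n$, but $5\neq14/3$. The binary version \cite[Conjecture 3.3]{KKSSW} is not affected.
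\end{remark}

\end{document}
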